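\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\out}{\mathrm{out}}
\newcommand{\tL}{\tilde{\Lambda}}

\title[Nearly exponentially many arc-transitive graphs]{Nearly exponentially many arc-transitive graphs\\ with a prescribed local action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a transitive permutation group that preserves a partition with at least three parts, and suppose that the kernel of its action on the parts is abelian and not semiregular. The groups $A_4(6)$, $S_4(6d)$ and $S_4(6c)$ are examples. We prove that, for every $\eps>0$ and all large $n$, at least $2^{n^{1-\eps}}$ connected graphs on at most $n$ vertices have an arc-transitive group with local action $L$. The exponent $1$ is optimal. Consequently, the number of connected $d$-valent arc-transitive graphs on at most $n$ vertices is $2^{n^{1+o(1)}}$ when $d\geq 6$ is composite, while it is quasi-polynomial for every other $d$. A conjecture of Poto\v{c}nik, Spiga and Verret predicted $n^{O(\log n)}$ for all $d$. For nilpotent groups, and for groups of degree at most $7$, we show that the hypothesis on $L$ is also necessary.
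\end{abstract}

\maketitle

\section{Introduction}

Our graphs are simple and undirected. Those that we count are also finite and connected, and they are counted up to isomorphism. Let $L$ be a transitive permutation group. A pair $(\Gamma,G)$ is \emph{locally-$L$} if $G\leq\Aut(\Gamma)$ is vertex-transitive and the group induced by $G_v$ on the neighbourhood of $v$ is permutation isomorphic to $L$. In that case $G$ is arc-transitive. We write $N_L(n)$ for the number of graphs on at most $n$ vertices that belong to a locally-$L$ pair. The numbers of $d$-valent arc-transitive and vertex-transitive graphs on at most $n$ vertices are denoted by $AT_d(n)$ and $VT_d(n)$.

Much of the interest in bounding $|G_v|$, from Tutte's theorem \cite{Tutte} onwards, comes from the wish to list or count symmetric graphs. For $4$-valent arc-transitive graphs, $|G_v|$ can be exponential in the order of the graph. However, Poto\v{c}nik, Spiga and Verret \cite{lost} proved that it is sublinear outside a small explicit family. They deduced that $VT_3(n)\leq n^{O(\log n)}$ and conjectured that $VT_d(n)\leq n^{O(d\log n)}$ for every $d$ \cite[Conjecture 1.3]{enum}. Their lower bound $n^{ad\log n}-c$ for $VT_d(n)$ is, as far as we know, the best one in the literature. They also pointed out that their method needs, in higher valency, a theorem saying that few graphs have large stabilisers.

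For arc-transitive graphs the first valency to be considered is $6$. The growth of $|G_v|$ for a given local action was studied in \cite{frestrictive}, where three groups of degree $6$ were left undecided: $A_4(6)$, $S_4(6d)$ and $S_4(6c)$. These are the groups with three blocks of size $2$ and a kernel of order $4$. Hujdurovi\'c, Poto\v{c}nik and Verret \cite{HPV} showed that all three allow exponential stabilisers, by means of lexicographic products and eigenspaces of cubic graphs over $\FF_2$. Mitrovi\'c and Verret \cite{MV} obtained exponential stabilisers for a large class of other groups, and Barbieri and Spiga \cite{BS} showed that the number of generators of $G$ is not bounded by a function of the valency. These results concern large groups. They leave open whether the graphs that carry such groups are rare, as they are in valency $4$.

We show that they are extremely numerous.

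\begin{theorem}\label{theo:main}
Let $L$ be a transitive permutation group with an invariant partition into at least three parts, such that the kernel of the action on the parts is abelian and not semiregular. Then, for every $\eps>0$ and all sufficiently large $n$,
\[
N_L(n)\geq 2^{n^{1-\eps}}.
\]
\end{theorem}

There are only $2^{O(n\log n)}$ graphs of a given valency on at most $n$ vertices, symmetric or not. Hence $N_L(n)=2^{n^{1+o(1)}}$ for these groups. In the other direction we prove the following.

\begin{theorem}\label{theo:few}
Let $L$ be a soluble transitive group in which every abelian normal subgroup with at least three orbits is semiregular. Then $N_L(n)\leq 2^{O((\log n)^4)}$. The same bound holds if $L$ fails the hypothesis of Theorem~\ref{theo:main} and is nilpotent or has degree at most $7$.
\end{theorem}

Thus $N_L(n)$ is nearly exponential for exactly five groups of degree at most $7$, namely $A_4(6)$, $S_4(6d)$, $S_4(6c)$, $C_2\wr C_3$ and $C_2\wr\Sym(3)$. We also obtain an answer for each valency.

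\begin{corollary}\label{cor:valency}
If $d\geq 6$ is composite, then $AT_d(n)=2^{n^{1+o(1)}}$. If $d$ is prime or $d=4$, then $AT_d(n)\leq 2^{O((\log n)^4)}$. For every $d\geq 4$, we have $VT_d(n)=2^{n^{1+o(1)}}$.
\end{corollary}

The next corollary shows that the approach of \cite{lost,enum} cannot be carried over to valency $6$, even if one is free to pass to a smallest transitive subgroup.

\begin{corollary}\label{cor:typical}
Let $d\geq 6$ be composite and let $\eps>0$. Among the $d$-valent arc-transitive graphs on at most $n$ vertices, the proportion that have a vertex-transitive group of order at most $2^{n^{1/2-\eps}}$ tends to $0$.
\end{corollary}

Our graphs are abelian covers of lexicographic products $\Lambda[\overline{K_b}]$. As in \cite{frestrictive,HPV}, a linear code defined by local conditions on $\Lambda$ acts on the product. We alter the cover by a function $c$ on the arcs of $\Lambda$, in the spirit of the Cai--F\"urer--Immerman construction \cite{CFI}; see \cite{FKPV,ST} for related constructions with transitive graphs. The result remains arc-transitive whenever the code can compensate for the effect of automorphisms of $\Lambda$ on $c$. The main task is to find $\Lambda$ for which the space of such $c$, modulo trivial ones, has dimension at least $|\V(\Lambda)|^{1-\eps}$. For this we build finitely supported codewords into a circuit. The circuit simulates a module that has a bounded presentation and a very large space of fixed vectors.

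Section~\ref{sec:covers} describes the covers. Section~\ref{sec:links} supplies the codewords and the modules, and Section~\ref{sec:circuits} the circuits. Theorem~\ref{theo:main} is proved in Section~\ref{sec:main}, and the other results in Section~\ref{sec:rest}.

\section{Twisted covers of lexicographic products}\label{sec:covers}

Until the end of Section~\ref{sec:main}, the group $L\leq\Sym(\Omega)$ is as in Theorem~\ref{theo:main}. Choose a prime $p$ such that some element of order $p$ in the kernel fixes a point. Let $K$ consist of the elements of the kernel of order dividing $p$. An element of $L$ that preserves every $K$-orbit lies in the abelian kernel. On each orbit it therefore centralises, and so belongs to, the regular abelian group induced by $K$. Hence it lies in $K$. Thus $K$ is the kernel of the action of $L$ on the set of $K$-orbits. Let $m\geq3$ be the number of these orbits, let $B$ be one of them, and let $L_B$ be its setwise stabiliser.

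The virtually free group
\[
\Pi=(L\times L_B)*_{L_B\times L_B}(L_B\wr C_2)
\]
acts arc-transitively on the $m$-valent tree $T$, with vertex-stabiliser $L\times L_B$ (compare \cite[Section 2]{MV}). Let this stabiliser act on $B$ through its second factor. Inducing to $\Pi$ gives a $\Pi$-set $\bigsqcup_{v\in\V(T)}B_v$. The action of $L\times L_B$ on the union of the sets $B_u$ at the neighbours of its fixed vertex is the action on $\Omega$ through the first factor. So, for each $v$, the stabiliser $\Pi_v$ induces on $\Omega_v=\bigsqcup_{u\sim v}B_u$ a copy $L(v)$ of $L$, which contains a copy $K(v)$ of $K$.

Let $A_v$ be the regular elementary abelian group induced on $B_v$ by $K(u)$, for a neighbour $u$ of $v$. It does not depend on $u$, and we write it additively. We have $K(v)\leq\prod_{u\sim v}A_u$. An element of $\Pi$ that is trivial on $T$ induces an element of each $K(u)$, so it centralises every $A_v$.

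Since $\Pi$ is residually finite, it has a normal subgroup $F$ of finite index that acts freely on $T$, such that $\Sigma=T/F$ is a simple graph of girth at least $4$. A \emph{quotient} will mean a graph $T/M$, possibly infinite, with $M\trianglelefteq\Pi$ and $M\leq F$. Every quotient covers $\Sigma$, and the groups $A_v$ and $K(v)$ are defined for its vertices. A function on $T$ is \emph{periodic} if it descends to a finite quotient.

Choose origins in the sets $B_v$, equivariantly under $F$, and use them to identify $B_v$ with $A_v$. Then $g\in\Pi$ acts by
\[
(v,a)\mapsto(vg,\;a^g+t_g(vg)),
\]
where $a\mapsto a^g$ is linear and $t_g$ is $F$-invariant. A \emph{word} on a quotient is a function $\mu$ with $\mu(v)\in A_v$ for all $v$. It is a \emph{codeword} if $(\mu(u))_{u\sim v}\in K(v)$ for all $v$.

We need two facts about graphs. First, a finite connected vertex-transitive graph of valency $m$ is $m$-edge-connected \cite{Mader}. If it is cubic and has girth at least $4$, then each $3$-edge cut consists of the edges at one vertex, because its cyclic edge-connectivity equals its girth \cite{NS}. Second, in a finite connected graph of minimum valency at least $2$ other than a cycle, any arc can be joined to any arc by a \emph{reduced} (non-backtracking) walk. This applies to $\Sigma$, and to $\Sigma$ with one edge removed.

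We now define the covers. Consider vectors $f=(f_\alpha)$ indexed by the arcs $\alpha$ of $\Sigma$, where $f_\alpha\in A_x$ if $\alpha$ has tail $x$. We write $a\alpha$ for the vector with entry $a$ at $\alpha$ and $0$ elsewhere. Let $a_x(f)$ be the sum of the entries $f_\alpha$ over the arcs with tail $x$, and set
\[
U=\bigcap_{x}\ker a_x,\qquad X_x=\bigcap_{x'\neq x}\ker a_{x'}.
\]
For an arc $\alpha$ with tail $x$, define
\[
\rho_\alpha\colon X_x\to U,\qquad \rho_\alpha(f)=f-a_x(f)\alpha.
\]
This map fixes $U$ pointwise and has kernel $A_x\alpha$. Moreover, $(\rho_\alpha,a_x)\colon X_x\to U\times A_x$ is bijective. For a vertex $v$ and an arc $(v,u)$ of a quotient, $X_v$, $a_v$ and $\rho_{vu}$ refer to their images in $\Sigma$.

A \emph{cochain} on a quotient $\Lambda$ is a function $z$ with $z(v)\in X_v$ for all $v$. Its \emph{word} is $\bar z(v)=a_v(z(v))$, and $z$ is \emph{admissible} if $\bar z$ is a codeword. A \emph{twist} is a $U$-valued function $c$ on the arcs with $c(v,u)=-c(u,v)$. Each cochain gives a twist
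\[
\delta z(u,v)=\rho_{vu}(z(v))-\rho_{uv}(z(u)).
\]
In coordinates,
\begin{equation}\label{eq:delta}
\delta z(u,v)_\alpha=
\begin{cases}
z(v)_\alpha-z(u)_\alpha &\text{if $uv$ does not lie over the edge of $\alpha$,}\\
z(v)_\alpha-z(u)_\alpha+\bar z(u)&\text{if $(u,v)$ lies over $\alpha$.}
\end{cases}
\end{equation}
We call $z$ \emph{flat} if $\delta z=0$. In that case we put $z[e]=\rho_{uv}(z(u))$ for each edge $e=uv$. The group $\Pi$ acts linearly on cochains and twists, preserving all these notions.

For a twist $c$, let $\Gamma(c)$ have as vertices the pairs $(v,f)$ with $v\in\V(\Lambda)$ and $f\in X_v$, where
\[
(u,f)\sim(v,f')\iff u\sim v\ \text{ and }\ \rho_{vu}(f')-\rho_{uv}(f)=c(u,v).
\]
The map $(v,f)\mapsto(v,a_v(f))$ is a covering projection onto $\Lambda[\overline{K_{|B|}}]$. It identifies the neighbourhood of $(v,f)$ with $\Omega_v$.

Take a walk $v_0,\dots,v_k$ in $\Lambda$ with $k\geq1$, and let $\alpha_i^{\pm}$ be the image in $\Sigma$ of $(v_i,v_{i\pm1})$. When we lift the walk to $\Gamma(c)$, the value of $a_{v_i}$ can be chosen freely at each step. Hence the lifts with a given initial vertex end in a coset of
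\begin{equation}\label{eq:ends}
A_{v_k}\alpha_k^-+\sum_{0<i<k}A_{v_i}(\alpha_i^+-\alpha_i^-),
\end{equation}
and every element of this coset occurs. For a suitable walk this subspace is all of $X_{v_k}$, so $\Gamma(c)$ is connected.

\begin{lemma}\label{lem:extend}
\begin{enumerate}
\item Let $T_0$ be a finite subtree of $T$. Suppose that each vertex $v$ of $T_0$ has a label $(\mu_v,k_v)\in A_v\times K(v)$, with $k_v(u)=\mu_u$ for every arc $(v,u)$ of $T_0$. Then there is a periodic codeword $\mu$ with $\mu(v)=\mu_v$ and $(\mu(u))_{u\sim v}=k_v$ for all $v\in\V(T_0)$.
\item Every word on $T$ is the word of a flat cochain, which is unique up to adding a constant from $U$. If the word is invariant under $H\leq F$, then the cochain is invariant under $[H,H]H^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We complete $T_0$ to a finite cover of $\Sigma$, as in Stallings' proof of M.~Hall's theorem \cite{Stallings}. Over $x\in\V(\Sigma)$, place $|\V(T_0)|$ vertices with each label in $A_x\times K(x)$. Embed $\V(T_0)$ among them, respecting labels. For an edge $xx'$, the labels define maps from the fibres over $x$ and $x'$ onto $A_x\times A_{x'}$, and all preimages of points have the same size. So the edges of $T_0$ over $xx'$ extend to a perfect matching that respects these maps. On the resulting cover, the first entries of the labels form a codeword. Pull it back to $T$ along the covering map that extends the embedding of $T_0$.

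(2) Existence and uniqueness follow, one edge at a time, from the bijectivity of $(\rho_\alpha,a_x)$. The map $h\mapsto z^h-z$ is then a homomorphism from $H$ to $U$.
\end{proof}

\begin{lemma}\label{lem:local}
There is a finite quotient $\Lambda_0$ with the following property. Let $c$ be a twist on a finite quotient that covers $\Lambda_0$. Suppose that, for each $g\in\Pi$, we have $c-c^g=\delta z$ for some admissible $z$. Then $\Gamma(c)$ belongs to a locally-$L$ pair.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:extend} we may choose $\Lambda_0$ with two properties. Every $F$-invariant word is the word of a flat cochain on $\Lambda_0$. Every element of $A_v\times K(v)$ occurs, on $v$ and its neighbours, in the word of a flat admissible cochain on $\Lambda_0$.

Let $G$ consist of the maps $(v,f)\mapsto(vg,f^g+z(vg))$, where $g\in\Pi$, $\delta z=c-c^g$, and $\bar z-t_g$ is a codeword. These maps form a group of automorphisms of $\Gamma(c)$. By the hypothesis and the first property, every $g\in\Pi$ occurs. The group $G$ contains the translations by flat admissible cochains, including the constants from $U$. By the second property, it is vertex-transitive.

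The stabiliser of $(v,f)$ induces on $\Omega_v$ a subgroup of $L(v)K(v)=L(v)$. Conversely, each element of $L(v)$ is induced by some $g$ that fixes $B_v$ pointwise, namely an element of the appropriate conjugate of $L\times1$. By the second property we can choose the corresponding $z$ so that $\bar z-t_g$ vanishes on $v$ and its neighbours. After adding a constant from $U$, we obtain an element of $G$ that fixes $(v,f)$ and acts on $\Omega_v$ as $g$ does.
\end{proof}

Call twists $c$ and $c'$ \emph{equivalent} if $c'-c=\delta z$ for some cochain $z$, not necessarily admissible.

\begin{lemma}\label{lem:rigid}
There are constants $C$ and $D$ such that, on any finite quotient $\Lambda$ of girth greater than $2D$, at most $C|\V(\Lambda)|$ equivalence classes of twists give the same graph up to isomorphism.
\end{lemma}

\begin{proof}
Let $\iota\colon\Gamma(c)\to\Gamma(c')$ be an isomorphism.

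\emph{Step 1: $\iota$ induces an automorphism of $\Lambda$.} The preimage of an edge of $\Lambda$ is a disjoint union of copies of $K_{|B|,|B|}$. Every $4$-cycle lies in one of these copies, because $\ker\rho_\alpha\cap\ker\rho_\beta=0$ for distinct arcs with the same tail. So a walk projects to a reduced walk if and only if it is reduced and no two consecutive edges lie on a common $4$-cycle. We call such walks \emph{straight}; they are preserved by $\iota$.

Say that two vertices are \emph{related} if they occupy the same position on two straight walks with the same ends and the same length, this length being at most $D$. By the girth assumption, related vertices lie over the same vertex of $\Lambda$. It suffices to show that, for a suitable $D$, the vertices $(v,f_0)$ and $(v,f_0+f)$ are related for all $f_0$ and for all $f$ in a generating set of $X_v$. For this we need a flat cochain on a reduced walk through $v$ that equals $f$ at $v$ and vanishes at both ends. Adding such a cochain to a lift of the walk gives another lift.

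Suppose that $f=a(\beta-\beta')$, where $\beta\neq\beta'$ have a common tail $x'$. Leave $v$ in two different directions. In each direction, continue along a reduced walk until it passes through a vertex over $x'$, entering along the edge of $\beta$ and leaving along $\beta'$. Assign $f$ to the earlier vertices, $-a\beta'$ to this vertex, and $0$ to the next one. If instead $f=a\alpha$, where $\alpha$ is the image of an arc leaving $v$, assign $0$ to the neighbour along $\alpha$. In another direction $\beta$, proceed as before with $a(\alpha-\beta)$. These vectors generate $X_v$, and the lengths of the walks are bounded in terms of $\Sigma$. This determines $D$.

\emph{Step 2: the induced automorphism permutes the fibres of $\Lambda\to\Sigma$.} For a walk $v_0,\dots,v_k$, let $\rk[i,j]$ be the rank over $\FF_p$ of the formal differences $\alpha_l^+-\alpha_l^-$ with $i\leq l\leq j$. By \eqref{eq:ends}, these ranks are preserved by the induced automorphism. The inequality
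\[
\rk[1,k-2]+\rk[2,k-1]\neq\rk[1,k-1]+\rk[2,k-2]
\]
forces $v_1$ and $v_{k-1}$ to lie in the same fibre, since each rank is a sum of separate contributions from the vertices of $\Sigma$. Conversely, let $v_1,\dots,v_{k-1}$ be a path that meets some fibre exactly in its two ends. We can choose $v_0\neq v_2$ and $v_k\neq v_{k-2}$ so that $\{\alpha_1^+,\alpha_1^-\}=\{\alpha_{k-1}^+,\alpha_{k-1}^-\}$, and then the inequality holds. Any two vertices of a fibre are joined by a sequence of such paths, which proves the claim. In particular, there are at most $|\Aut(\Sigma)||\V(\Lambda)|$ possibilities for the induced automorphism.

\emph{Step 3: the case where $\iota$ induces the identity on $\Lambda$.} Now $\iota$ consists of permutations $\iota_v$ of the spaces $X_v$. Each $\iota_v$ permutes the cosets of every subspace \eqref{eq:ends} with $v_k=v$, and hence those of every sum of such subspaces. Fix an arc $\alpha$ of $\Sigma$, and sum over the walks for which $\alpha$ does not appear in \eqref{eq:ends}. The result is $\{f\in X_v:f_\alpha=0\}$. Indeed, the edge of $\alpha$ is not a bridge, and the reverse of $\alpha$ may be used as $\alpha_1^-$. So $\iota_v$ acts on each coordinate $f_\alpha$ separately, by a permutation $\iota_{v,\alpha}$.

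If $v$ does not lie over $x$, the $m\geq3$ permutations $\iota_{v,\alpha}$ with $\alpha$ leaving $x$ preserve the relation $\sum f_\alpha=0$. They are therefore affine, with a common linear part. By \eqref{eq:delta}, if an edge $uv$ does not lie over the edge of $\alpha$, then $\iota_{u,\alpha}$ and $\iota_{v,\alpha}$ differ only by translations before and after. If $v$ lies over $x$, we apply this to two arcs leaving $x$ and to the neighbour $u$ along a third. We again find affine maps with a common linear part. The same observation shows that this linear part is independent of $v$. Hence $\iota(v,f)=(v,\gamma(f)+z(v))$ for some $\gamma\in\prod_x\mathrm{GL}(A_x)$, and $c'=\gamma(c)+\delta z$.

Two isomorphisms from $\Gamma(c)$ that induce the same automorphism of $\Lambda$ differ by an isomorphism as in Step 3. So we may take $C=|\Aut(\Sigma)|\prod_x|\mathrm{GL}(A_x)|$.
\end{proof}

We replace $\Lambda_0$ by a larger finite quotient if necessary, so that its girth exceeds $2D$.

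\section{Links and an infinite quotient}\label{sec:links}

Fix a vertex $x_0$ of $\Sigma$, three arcs $\alpha_1,\alpha_2,\alpha_3$ leaving it, and an edge $e_0$ not incident with it. The edges over $e_0$, in any quotient, are called \emph{ports}.

Some nontrivial element of $K$ is trivial on an orbit. So there are a nonzero $\kappa\in A_{x_0}$ and a neighbour $u$ of $x_0$ such that
\begin{equation}\label{eq:kappa}
\text{some element of $K(u)$ has entry $\kappa$ at $x_0$ and entry $0$ at another neighbour of $u$.}
\end{equation}
As $L\times1$ is transitive on the neighbours of its fixed vertex $v$ and trivial on $B_v$, statement \eqref{eq:kappa} holds for every neighbour $u$ of $x_0$. Put $\sigma=\kappa(\alpha_1-\alpha_2)\in U$. Choose a linear map $\varphi\colon U\to\FF_p$ that depends only on the $\alpha_1$-coordinate and has $\varphi(\sigma)=1$.

\begin{lemma}\label{lem:link}
Let $e$ and $e'$ be ports of $T$, possibly equal. There are a finite nonempty set $Z$ of ports and a periodic flat admissible cochain $w$ such that:
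\begin{enumerate}
\item $w$ equals $\sigma$ at both ends of $e$ and of $e'$, and vanishes at both ends of every port in $Z$;
\item every flat cochain $z$ with $z[f]=0$ for all $f\in Z$ satisfies $\varphi(z[e])=\varphi(z[e'])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a path containing $e$ and $e'$. At each of its vertices over $x_0$, add the edge in the direction $\alpha_3$. Call the resulting tree $T_1$. For $i=1,2$, let $u_i$ be the head of $\alpha_i$, and let $u_i'$ be the neighbour of $u_i$ given by \eqref{eq:kappa}. The walk $R=(u_1',u_1,x_0,u_2,u_2')$ is reduced and avoids the edge of $\alpha_3$.

From each vertex of $T_1$, choose a ray that avoids the edges over $\alpha_3$ and contains infinitely many ports and infinitely many lifts of $R$. There are infinitely many choices for each ray, so we can make the rays eventually disjoint. On each ray, mark a lift of $R$ lying beyond all intersections with $T_1$ and with the other rays. Then end the ray with a later port. Let $Z$ be the set of these ports, and let $T_0$ be the union of $T_1$ and the truncated rays.

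Assign $-\kappa\alpha_2$ to the middle vertex of each marked lift, $0$ to the later vertices of that ray, and $\sigma$ to all other vertices of $T_0$. This is a flat cochain on $T_0$. Its word is $-\kappa$ at the middle vertices and $0$ elsewhere. By \eqref{eq:kappa} and Lemma~\ref{lem:extend}, it extends to a periodic flat admissible cochain $w$. This gives (1).

Let $z$ be as in (2). Applying \eqref{eq:delta} along the rays, we get $z(v)_{\alpha_3}=0$ for every vertex $v$ of $T_1$. The second case of \eqref{eq:delta} then shows that $\bar z$ vanishes at the vertices of the original path that lie over $x_0$. Hence $z(v)_{\alpha_1}$ is constant along that path.
\end{proof}

We call $(e,e',Z,w)$ a \emph{link} from $e$ to $e'$. The group $F$ acts regularly on the ports of $T$. Fix a port $e$, a link from $e$ to itself, and a port $eh_0$ in the set $Z$ of this link, where $h_0\in F$. Fix also a link from $e$ to $eh$ for each $h$ in a finite generating set of $F$ that contains $h_0$ and not $1$. From now on, we use only these links and their $F$-translates. Their cochains all descend to some finite quotient $\Lambda_1$ covering $\Lambda_0$.

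The next lemma lets us make these cochains finitely supported. They then play the role of the eigenvector of bounded support that was found by computer in \cite{HPV}.

\begin{lemma}\label{lem:infinite}
There is a quotient $\Lambda_\infty=T/M_\infty$ covering $\Lambda_1$ such that:
\begin{enumerate}
\item for each edge $e$ of $\Lambda_1$, deleting from $\Lambda_\infty$ the edges over $e$ leaves only finite components;
\item for some $k\geq1$, a subgroup of finite index in $\Pi/M_\infty$ embeds in $(C_p\wr\ZZ)^k$ so that each of its $k$ projections has finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Lambda_1$ has no bridge, it has an integral $1$-cycle with a nonzero coefficient on every edge. Let $\ell$ be an odd prime that divides none of these coefficients. Let $\Lambda'=T/F'$ be the homological $\ell$-cover of $\Lambda_1$, and let $\vartheta$ be the covering transformation defined by the $1$-cycle.

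For an edge $e$ of $\Lambda_1$, an \emph{$e$-piece} is a component of $\Lambda'$ with the edges over $e$ deleted. The signed number of crossings of $e$, modulo $\ell$, defines a function on $\V(\Lambda')$. This function is constant on $e$-pieces, and $\vartheta$ changes it by a nonzero constant. Fix an edge $f$ of $\Lambda'$. It follows that no piece contains two of $f$, $f\vartheta$ and $f\vartheta^2$. If $e$ is not the image of $f$, then each of these edges lies on a cycle in its own $e$-piece, since $\Lambda_1$ is $3$-edge-connected. So deleting all three leaves $\Lambda'$ connected.

The group $C_p\wr_{\ZZ}D_\infty$, which contains $C_p\wr\ZZ$ with index $2$, is generated by two involutions and an element of order $p$. Use these as voltages on the three edges, and give the other edges trivial voltage. We obtain an epimorphism $\psi$ from $F'$ to this group, under which the fundamental group of each piece has finite image. Let $M_\infty$ be the intersection of the finitely many $\Pi$-conjugates of $\ker\psi$. Then (2) holds. As $\Pi$ permutes the pieces, the fundamental group of each piece has finite image in $F'/M_\infty$, which gives (1).
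\end{proof}

Consider a link on $\Lambda_\infty$. Its cochain $w$ vanishes at both ends of every edge over some edge of $\Lambda_1$. Delete these edges, and replace $w$ by $0$ on the components that meet none of the ports in $Z\cup\{e,e'\}$. On the closed neighbourhood of any vertex, the new cochain is either $w$ or $0$, so it is still flat and admissible. We may therefore assume that \emph{all links on $\Lambda_\infty$ have finitely supported cochains}. The \emph{footprint} of a link is the support of its cochain together with the ends of the ports in $Z\cup\{e,e'\}$.

\begin{lemma}\label{lem:module}
Let $F_2$ be a normal subgroup of finite index in $\Pi$ with $M_\infty\leq F_2\leq F$, and let $\eps>0$. There are elements $\lambda_1,\dots,\lambda_j\in\FF_p[F_2/M_\infty]$ and, for $t$ in an infinite arithmetic progression, subgroups $M_t\trianglelefteq\Pi$ with $M_\infty\leq M_t\leq F_2$, such that the groups $Q_t=F_2/M_t$ satisfy the following:
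\begin{enumerate}
\item $\log|Q_t|=\gamma t+O(\log t)$ for some $\gamma>0$;
\item for large $t$, the fixed space of $Q_t$ on the right module $\FF_p[Q_t]/\sum_i\lambda_i\FF_p[Q_t]$ has dimension at least $|Q_t|^{1-\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $\Pi_\infty=\Pi/M_\infty$. Choose a normal subgroup $H\leq F_2/M_\infty$ of finite index in $\Pi_\infty$, embedded as in Lemma~\ref{lem:infinite}(2). Let $V$ be its intersection with the base group $\FF_p[x^{\pm1}]^k$. This is the set of torsion elements of $H$, so it is normal in $\Pi_\infty$. The coordinates give nonzero homomorphisms $s_1,\dots,s_k\colon H/V\to\ZZ$. Since $H$ is not abelian, $V$ is nonzero, and hence infinite.

For each subgroup $Y$ among the kernels of the $s_i$, let $y_Y$ generate the infinite cyclic group $(H/V)/Y$, and put $V_Y=C_V(Y)$. Thus $V_Y$ consists of the elements of $V$ supported on the coordinates with $\ker s_i=Y$. It is a finitely generated torsion-free $\FF_p[y_Y^{\pm1}]$-module, so it is free.

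Let $V'=\bigoplus_YV_Y$. For a given $Y$, choose $h_{Y'}\in Y'\setminus Y$ for each other kernel $Y'$. The product of the elements $h_{Y'}-1$ maps $V$ into $V_Y$, and acts on the coordinates belonging to $Y$ as a nonzero Laurent polynomial in $y_Y$. So $V_Y$ has finite index in the projection of $V$ to these coordinates. Consequently $V/V'$ is finite and $V'\neq0$.

The subgroups $Y$ with $V_Y\neq0$ are exactly those kernels of nonzero homomorphisms $H/V\to\ZZ$ that fix a nonzero element of $V$. They are therefore permuted by $\Pi_\infty$. Hence $V'$ and the subgroups $V'_l=\bigoplus_Y(y_Y^l-1)V_Y$, for $l\geq1$, are normal in $\Pi_\infty$. The finitely generated group $\Pi_\infty/V'$ is virtually finite-by-abelian. So it has a free abelian normal subgroup $H_1/V'$ of finite index, with $H_1\leq H$.

Let $H_l/V'$ be the subgroup of $l$-th powers in $H_1/V'$. The group $V'/V'_l$ is central in $H_l/V'_l$, contains its derived subgroup, and has exponent $p$. Hence the $p^2$-th power map is an endomorphism of $H_l/V'_l$. Its image $M(l)/V'_l$ is normal in $\Pi_\infty/V'_l$, and
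\[
M(l)\cap V'=V'_l,\qquad M(l)V'=H_{p^2l}.
\]

Choose $\tau_0\in H_1$ whose image in $H_1/V'$ belongs to a basis and is killed by none of the $s_i$. It acts on $V_Y$ as $y_Y^{s_Y}$ for some $s_Y\neq0$. Let $b$ be a large integer and put $\tau=\tau_0^b$. Let $V_0$ be the $\FF_p$-span of the vectors $y_Y^iv$, where $0\leq i<b$, where $Y$ is arbitrary, and where $v$ runs over a fixed basis of the free module $V_Y$. For $t\equiv1\pmod{\prod_Ys_Y}$, let $M_t$ be the preimage in $\Pi$ of $M(bt)$. Then $|Q_t|$ is $|V_0|^t$ times a constant times a fixed power of $t$, which gives (1).

In $Q_t$, the image $\bar V$ of $V'$ is the direct sum of $t$ conjugates of $V_0$, permuted cyclically by $\tau$, and $\tau^t$ centralises $\bar V$. A power of $\tau_0$ lies in $M(bt)V'$ only if its exponent is divisible by $p^2bt$, and then it lies in $M(bt)$. So $\langle\tau\rangle\cap\bar V=1$ in $Q_t$.

Let $I$ be the augmentation ideal of $\FF_p[V_0]$. Since $I^{1+(p-1)\dim V_0}=0$, there is an $i$ with
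\[
h:=\dim I^i/I^{i+1}\geq\frac{|V_0|}{1+(p-1)\dim V_0}.
\]
Let $\lambda_1,\dots,\lambda_j$ consist of $\tau-1$ and a basis of $I^{i+1}$. The module in (2) is then induced from the $\bar V\langle\tau\rangle$-module $(\FF_p[V_0]/I^{i+1})^{\otimes t}$, on which $\tau$ permutes the factors. The group $\bar V$ fixes $(I^i/I^{i+1})^{\otimes t}$ pointwise, and $\tau$ permutes a basis of this subspace in orbits of length at most $t$. Induction preserves the dimension of the fixed space, so this dimension is at least $h^t/t$. If $b$ is large enough, then $h\geq|V_0|^{1-\eps/2}$, and (2) follows.
\end{proof}

\section{Circuits}\label{sec:circuits}

For an arc $\alpha$ of $\Sigma$, an \emph{$\alpha$-wire} of a quotient is a component of the graph obtained by deleting all edges over the edge of $\alpha$. By Lemma~\ref{lem:infinite}(1), the wires of $\Lambda_\infty$ are finite.

Join two ports of $\Lambda_\infty$ if there is a link between them. This gives a Cayley graph of $F/M_\infty$. By Lemma~\ref{lem:infinite}(2), this group is virtually metabelian and not virtually cyclic, so the Cayley graph has one end.

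Fix a port $e_*$ of $\Lambda_\infty$. Choose a finite set $X$ of ports that contains every port lying in a wire with $e_*$, and the ports $e,e'$ of every link whose footprint meets $e_*$. After enlarging $X$, we may assume that its complement in the Cayley graph is connected. Choose an $F$-translate $(e_1,e_1')$ of the pair $(e,eh_0)$ outside $X$. Choose also a finite connected subset $X'$ of the complement that contains $e_1$, $e_1'$ and all neighbours of $X$ outside $X$.

The group $\Pi/M_\infty$ is residually finite, because $C_p\wr\ZZ$ is. We can therefore fix a finite quotient $\Lambda_2=T/F_2$ between $\Lambda_\infty$ and $\Lambda_1$ such that $\Lambda_\infty\to\Lambda_2$ is injective on each wire, on each footprint, and on $X\cup X'$. Call a port \emph{safe} if it is not in $XF_2$. Our choices have the following consequences.
\begin{itemize}
\item The safe ports include $e_1F_2$ and $e_1'F_2$, and they induce a connected subgraph of the Cayley graph. Indeed, each translate of $X$ can be bypassed in the corresponding translate of $X'$.
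\item The footprint of a link between safe ports meets no port in $e_*F_2$.
\item No wire of $\Lambda_2$ contains the images of both $e_1$ and $e_*$.
\end{itemize}

A \emph{circuit} consists of a finite set $\Theta$ of \emph{sheets}, a distinguished sheet $\theta_\out$, and a finite set of \emph{constraints}. A constraint is a triple $(e,\theta,\theta')$, where $e$ is a port of $\Lambda_2$ and $\theta,\theta'\in\Theta\cup\{0\}$.

Let $\Lambda=T/M$ be a finite quotient between $\Lambda_\infty$ and $\Lambda_2$, and let $Q=F_2/M$. We use the same letter for a port of $\Lambda_\infty$ and for its images. A \emph{solution} on $\Lambda$ is a family of flat cochains $z_\theta$, with $z_0=0$, such that $z_\theta[f]=z_{\theta'}[f]$ for each constraint $(e,\theta,\theta')$ and each port $f$ over $e$.

A \emph{node} is a pair $(\theta,e)$ with $e$ a port of $\Lambda_\infty$. Its \emph{value} in a solution is
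\[
\sum_{q\in Q}\varphi(z_\theta[eq])\,q\in\FF_p[Q].
\]
A node with value $\sum r(q)q$ is \emph{clean} if $z_\theta$ equals $r(q)\sigma$ at both ends of $eq$, for all $q$. The \emph{output} of a solution is the value of $(\theta_\out,e_1)$. A solution is \emph{strong} if this node is clean, each $z_\theta$ is admissible, and for each constraint $(e,\theta,\theta')$ the cochains $z_\theta$ and $z_{\theta'}$ agree at both ends of every port over $e$.

\begin{lemma}\label{lem:circuit}
Given $\lambda_1,\dots,\lambda_j\in\FF_p[F_2/M_\infty]$, there is a circuit in which each sheet is joined to $0$ by a sequence of constraints, and which has the following properties for every $\Lambda$ as above. Here $J=\sum_i\lambda_i\FF_p[Q]$.
\begin{enumerate}
\item Each $r\in\FF_p[Q]$ is the output of a strong solution.
\item If $r\in J$, this solution can be chosen so that all $z_\theta$ vanish at both ends of every port in $e_*Q$.
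\item If a solution has $z_\theta[f]=0$ for all $\theta$ and all $f\in e_*Q$, then its output lies in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We describe some gates. Each has certain nodes and a linear relation between their values. The relation holds in every solution. Conversely, all values satisfying the relation are attained by admissible cochains for which these nodes are clean and the constraints hold at both ends of the ports. Two nodes $(\theta,e)$ and $(\theta',e)$ can be joined by the constraint $(e,\theta,\theta')$. This forces their values to be equal, and for clean nodes it imposes nothing further.

\emph{Transport.} Let $(e,e',Z,w)$ be a link. Take one sheet $\theta$, with the constraints $(f,\theta,0)$ for $f\in Z$. By Lemma~\ref{lem:link}(2), the nodes $(\theta,e)$ and $(\theta,e')$ have equal values. For $\xi=\sum\xi(q)q$, put $w\xi=\sum_q\xi(q)w^q$. The $Q$-translates of the footprint are disjoint, so $z_\theta=w\xi$ attains the value $\xi$. By joining such gates, we can transport a value between any two ports. Between safe ports, we do so through safe ports only.

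\emph{Multiplication by $h\in F_2$.} Transport a value $\xi$ from $e_1$ to $e_1h$. If $\theta$ is the last sheet, then $(\theta,e_1h)$ has value $\xi$, so $(\theta,e_1)$ has value $h\xi$.

\emph{Addition.} Let $w_1$ be the cochain of the link from $e_1$ to itself, and recall that $e_1'$ lies in the set $Z$ of that link. Let $(e_1,e_1',Z_2,w_2)$ be the link from $e_1$ to $e_1'$. Take two sheets $\theta_1,\theta_2$, with the constraints $(e_1',\theta_1,0)$ and $(f,\theta_1,\theta_2)$ for $f\in Z_2$. Apply Lemma~\ref{lem:link}(2) to $z_{\theta_2}-z_{\theta_1}$. It shows that the value of $(\theta_2,e_1)$ is the sum of the values $\xi_1$ of $(\theta_1,e_1)$ and $\xi_2$ of $(\theta_2,e_1')$. All such values are attained by $z_{\theta_1}=w_1\xi_1$ and $z_{\theta_2}=w_1\xi_1+w_2\xi_2$.

With these gates we compute
\[
r=\lambda_1\xi_1+\dots+\lambda_j\xi_j+\xi_*
\]
from free inputs $\xi_1,\dots,\xi_j,\xi_*$, using safe ports only. Scalars are obtained by repeated addition, and an input may be joined to several gates. Finally, we add a transport gate that carries $\xi_*$ to $e_*$. Property (1) is clear. For (2), take $\xi_*=0$ and let the sheets of this last gate be zero. In (3), the hypothesis forces $\xi_*=0$.
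\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

Fix $\eps>0$. Take the elements $\lambda_i$ from Lemma~\ref{lem:module} and the corresponding circuit from Lemma~\ref{lem:circuit}. We construct a cover, of degree independent of $t$, on which the sheets of a solution combine into a single cochain. (The idea of using codewords on a finite cover is familiar from the theory of pseudo-codewords \cite{VK}.) This cover must admit $\Pi$, so we have to superimpose all translates of one voltage assignment. We use alternating groups to keep the translates independent.

Let $\Delta$ be the group induced by $\Pi$ on $\Lambda_2$. A \emph{region} is a component of a wire of $\Lambda_2$ after its ports have been deleted. Regions and wires have cycle rank at least $2$. Indeed, each covers a graph obtained from $\Sigma$ by deleting at most two edges, and $\Sigma$ is $3$-edge-connected with cycle rank at least $4$. The \emph{holonomy} of a voltage assignment on a connected subgraph, at a vertex $v$, is the group of voltages of closed walks at $v$ in that subgraph.

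\begin{lemma}\label{lem:random}
Let $S=\Alt(N)$ with $N$ sufficiently large. There is an $S$-valued voltage assignment $s$ on $\Lambda_2$, trivial on the ports, with holonomy $S$ on every region, such that the assignment $\beta\mapsto(s(\beta g^{-1}))_{g\in\Delta}$ has holonomy $S^\Delta$ on every wire.
\end{lemma}

\begin{proof}
We first show that an element $g\in\Delta$ that preserves the edge set of every cycle in a wire $Y$ is trivial. The wire $Y$ covers $\Sigma-e$ for some edge $e$. Let $f$ be an edge of $\Sigma$ with no end in common with $e$, and let $f'\neq f$. No edge cut containing $f$ lies in $\{e,f,f'\}$, by the facts recalled in Section~\ref{sec:covers}. So some cycle contains $f$ and avoids $e$ and $f'$. Considering a cycle of $Y$ above it, we see that $fg\neq f'$. Thus $g$ fixes every such $f$. As $\Sigma$ has no triangles, $g$ is trivial on $\Sigma$.

If $g\neq1$, it is therefore a covering transformation that preserves $Y$ and acts on it without fixed points. It rotates each cycle, so it is trivial on $H_1(Y;\mathbb{Q})$. Its Lefschetz number is then $1-\dim H_1(Y;\mathbb{Q})\neq0$, a contradiction.

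Now choose the voltages on the edges other than ports independently and uniformly. By Dixon's theorem \cite{Dixon}, two random elements generate $S$ with probability tending to $1$. So, with probability tending to $1$, every region has holonomy $S$.

For a wire $Y$ and $g\neq g'$ in $\Delta$, choose a cycle $R$ of $Y$ such that $Rg^{-1}$ and $Rg'^{-1}$ have different edge sets. The ports form a matching, so these two cycles differ in an edge that is not a port. Their voltages are thus independent and uniform, and they have the same cycle type with probability at most $2/(N-1)$. Hence, with probability tending to $1$, no two coordinates of the holonomy on $Y$ are related by an automorphism of $S$. A subdirect product of copies of a nonabelian simple group with this property is the full direct product.
\end{proof}

\subsection*{The voltage assignment}

Let $\mathcal I=\Theta\cup\{*,\dagger\}$, let $(b_i)_{i\in\mathcal I}$ be the standard basis of $\FF_p^{\mathcal I}$, and put $b_0=0$. To each port $e$ of $\Lambda_2$ attach a list of vectors, consisting of
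\begin{itemize}
\item $b_\theta-b_{\theta'}$, for each constraint $(e,\theta,\theta')$;
\item $b_*$, if $e=e_*$;
\item $b_{\theta_\out}+b_\dagger$, if $e=e_1$.
\end{itemize}
Take $N$ large and coprime to $p$. Let $E$ be the deleted permutation module for $S$ over $\FF_p$. It is absolutely irreducible and has a nondegenerate invariant symmetric form $\langle\,,\rangle$. Put
\[
P^+=\FF_p^{\mathcal I}\otimes E=E^{\mathcal I},\qquad P=E^{\Theta\cup\{*\}},\qquad W^+=P^+\rtimes S,\qquad W=P\rtimes S.
\]
We regard $W^+$ and $W$ as groups of affine maps. Forgetting the coordinate $\dagger$ maps $W^+$ onto $W$. That coordinate is used only in Lemma~\ref{lem:nontrivial}.

If the list of $e$ is $h_1,\dots,h_l$, choose linearly independent $\eta_1,\dots,\eta_l\in E$ and put $\zeta(e)=\sum h_i\otimes\eta_i$. Write $\eta_0$ for the vector paired with $b_{\theta_\out}+b_\dagger$. Orient $e_0$, and hence all ports. Define a $W^+$-valued voltage assignment $\omega$ on $\Lambda_2$: an oriented port $e$ receives the translation by $\zeta(e)$, and any other arc $\beta$ receives $s(\beta)$. For $g\in\Delta$, put $\omega_g(\beta)=\omega(\beta g^{-1})$. For a wire $Y$, let $P_Y=H_Y\otimes E$, where $H_Y$ is spanned by the lists of the ports in $Y$.

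\begin{lemma}\label{lem:holonomy}
At every vertex of a wire $Y$ of $\Lambda_2$, the holonomy of $(\omega_g)_{g\in\Delta}$ on $Y$ is $\prod_{g\in\Delta}(P_{Yg^{-1}}\rtimes S)$. In particular, it contains the voltage of every arc of $Y$.
\end{lemma}

\begin{proof}
Consider first $\omega$ alone. At an end of a port $e$ of $Y$, the holonomy contains both $S$ and its conjugate by the translation $\pm\zeta(e)$. These come from the regions at the two ends of $e$. By Burnside's theorem, the submodule generated by $\zeta(e)$ is $\langle h_1,\dots,h_l\rangle\otimes E$. It has no trivial quotient, so it is generated by the vectors $\zeta(e)^u-\zeta(e)$ with $u\in S$, and hence lies in the holonomy. Thus the holonomy at each vertex contains the voltages of all arcs of $Y$ at that vertex. It is therefore the same at all vertices, and equals $P_Y\rtimes S$.

The joint holonomy now projects onto each factor $P_{Yg^{-1}}\rtimes S$, and also onto $S^\Delta$. Fix $g$, and consider its elements whose linear parts are trivial in all coordinates other than $g$. Their image in $P_{Yg^{-1}}\rtimes S$ is a normal subgroup that maps onto $S$, so it is the whole of this perfect group. In every other coordinate their image is abelian. Their derived subgroup is therefore the direct factor indexed by $g$.
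\end{proof}

Let $\Lambda=T/M_t$, $Q=Q_t$ and $J=\sum_i\lambda_i\FF_p[Q]$. Pull the assignment $(\omega_g)$ back to $\Lambda$ and project it to $W^\Delta$. Let $\tL$ be the derived graph, with vertex set $\V(\Lambda)\times W^\Delta$.

Each wire of $\Lambda$ maps isomorphically to a wire of $\Lambda_2$, and each edge lies in a wire. By Lemma~\ref{lem:holonomy}, the holonomy on $\Lambda$ is thus independent of the vertex and contains that of every wire. The lists span $\FF_p^{\mathcal I}$ modulo $b_\dagger$, because each sheet is joined to $0$. So the holonomy is $W^\Delta$, and $\tL$ is connected.

For $g\in\Delta$, choose an element of $\Pi$ inducing $g$. Its action on $\Lambda$, together with the map $(w_h)_h\mapsto(w_{hg^{-1}})_h$, defines an automorphism of $\tL$. Hence $\tL$ is a quotient in the sense of Section~\ref{sec:covers}, and this automorphism is induced by some $\hat g\in\Pi$. We take $\hat1=1$.

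\subsection*{The twists}

For a vertex $(v,w)$ of $\tL$, let $\nu(v,w)\in P$ be the image of $0$ under $w_1$, the coordinate of $w$ at $1\in\Delta$. This gives $E$-valued functions $\nu_\theta$ and $\nu_*$. For $\eta\in E$, let $\tilde\eta(v,w)$ be the image of $\eta$ under the linear part of $w_1$.

Let $y$ be $\nu_*$ or one of the functions $\tilde\eta$, and let $r=\sum r(q)q\in\FF_p[Q]$. The function $y$ takes the same value at the two ends of any port over $e_1Q$. Define a twist $c_{r,y}$ on $\tL$ by giving it the value
\[
r(q)\langle\eta_0,y\rangle\,\sigma
\]
on the oriented ports over $e_1q$, for $q\in Q$, and the value $0$ on all other edges. Finally, put
\[
c_r=\sum_{g\in\Delta}(c_{r,\nu_*})^{\hat g}.
\]
This twist depends linearly on $r$.

\begin{lemma}\label{lem:invariant}
If $r+J$ is fixed by $Q$, then $c_r$ satisfies the hypothesis of Lemma~\ref{lem:local}.
\end{lemma}

\begin{proof}
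Let $\mathcal D$ be the space of twists $\delta z$ on $\tL$ with $z$ admissible. We claim that $c_{r',y}\in\mathcal D$ if $y=\tilde\eta$ and $r'$ is arbitrary, and also if $y=\nu_*$ and $r'\in J$. Take a strong solution $(z_\theta)$ with output $r'$, chosen in the second case as in Lemma~\ref{lem:circuit}(2). Pull it back to $\tL$ and put
\[
z=\sum_{\theta\in\Theta}\langle\nu_\theta,y\rangle z_\theta.
\]
The coefficients $\langle\nu_\theta,y\rangle$ are constant along edges other than ports. Consider an oriented port, lying over the port $e$ of $\Lambda_2$. Let $d_\theta$ be the increase of $\langle\nu_\theta,y\rangle$ along it, and let $v$ be either of its ends.

If $y$ is the same at both ends, then, in terms of the list of $e$,
\[
\sum_\theta d_\theta z_\theta(v)=\sum_i\langle\eta_i,y\rangle\sum_\theta(h_i)_\theta\,z_\theta(v).
\]
The terms that come from constraints vanish, since the solution is strong. So this sum is the value of $c_{r',y}$ on the port. If $y$ differs at the two ends, then $y=\nu_*$ and $e=e_*$. All $z_\theta(v)$ then vanish, and the same conclusion holds.

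Since the $z_\theta$ are flat, it follows that $\delta z=c_{r',y}$. Since $a_v(\sigma)=0$, it also follows that, on the neighbourhood of any vertex, $\bar z$ agrees with a linear combination of the codewords $\bar z_\theta$ with constant coefficients. So $z$ is admissible, and the claim is proved.

An element of $F_2$ acts on $\tL$ by $(v,w)\mapsto(vq,w'w)$, for some $q\in Q$ and $w'\in W^\Delta$. Composition with this map turns $\nu_*$ into $\nu_*+\tilde\eta$ for some $\eta$. It therefore turns $c_{r,\nu_*}$ into $c_{rq^{-1},\nu_*}+c_{rq^{-1},\tilde\eta}$. As $rq^{-1}-r\in J$, the claim shows that $F_2$ fixes $c_{r,\nu_*}+\mathcal D$.

The kernel of $\Pi\to\Delta$ is generated by $F_2$ and the elements that are trivial on $T$, and the latter fix every twist. Summing over $\Delta$, we conclude that $\Pi$ fixes $c_r+\mathcal D$.
\end{proof}

\begin{lemma}\label{lem:nontrivial}
If $c_r=\delta z$ for some cochain $z$ on $\tL$, then $r\in J$.
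\end{lemma}

\begin{proof}
Let $Y$ be an $\alpha$-wire of $\Lambda$. For each $g\in\Delta$, it contains at most one edge of the form $(e_1q)\hat g$. If there is one, let $\gamma_g$ be the $\alpha$-coordinate of $r(q)\sigma^{\hat g}$; in this case $Y$ contains no edge of $(e_*Q)\hat g$. Otherwise put $\gamma_g=0$.

Form the derived graph of $Y$ with voltages in $(W^+)^\Delta$, and pull $z$ back to it. Let $\nu^g\in P^+$ be the image of $0$ under $w_g$. By \eqref{eq:delta} and the definition of $c_r$, the function
\[
\Psi(v,w)=z(v,w)_\alpha-\sum_{g\in\Delta}\langle\nu^g_\dagger,\nu^g_*\rangle\gamma_g
\]
takes equal values at adjacent vertices. Indeed, if $\gamma_g\neq0$, then $\langle\nu^g_\dagger,\nu^g_*\rangle$ changes only over $(e_1q)\hat g$, where it increases by $\langle\eta_0,\nu^g_*\rangle$. By Lemma~\ref{lem:holonomy}, $\Psi(v,w)$ is independent of $v$ and is unchanged when $w$ is multiplied on the right by an element of the holonomy.

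For $\mu\in P^+$, define a cochain $z^\mu$ on $\Lambda$ by $z^\mu(v)=z(v,w)$, where $w_1$ is the translation by $\mu$ and $w_g=1$ for $g\neq1$. This cochain does not depend on $\mu_\dagger$. We have shown that, for $v\in\V(Y)$,
\begin{equation}\label{eq:key}
z^\mu(v)_\alpha-\langle\mu_\dagger,\mu_*\rangle\gamma_1\quad\text{is independent of $v$ and depends only on $\mu+P_Y$.}
\end{equation}

An element of $U$ is determined by its coordinates outside the two arcs of any given edge of $\Sigma$. Apply \eqref{eq:key} to all wires through an edge of $\Lambda$. We find that $\delta z^\mu$ vanishes on that edge, so each $z^\mu$ is flat. In the same way, for a port $f$ of $\Lambda$ and any $\eta\in E$, we obtain
\begin{align*}
z^{\mu+(b_\theta-b_{\theta'})\otimes\eta}[f]&=z^\mu[f]&&\text{if $f$ lies over $e$ and $(e,\theta,\theta')$ is a constraint,}\\
z^{\mu+b_*\otimes\eta}[f]&=z^\mu[f]&&\text{if $f\in e_*Q$,}\\
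z^{\mu+b_{\theta_\out}\otimes\eta}[f]&=z^\mu[f]+\langle\eta,\mu_*\rangle r(q)\sigma&&\text{if $f=e_1q$.}
\end{align*}
Choose $\eta,\eta'\in E$ with $\langle\eta,\eta'\rangle=1$, and put
\[
z_\theta=z^{b_\theta\otimes\eta+b_*\otimes\eta'}-z^{b_*\otimes\eta'}-z^{b_\theta\otimes\eta}+z^0.
\]
By the three identities, $(z_\theta)$ is a solution, it satisfies $z_\theta[f]=0$ for $f\in e_*Q$, and its output is $r$. Lemma~\ref{lem:circuit}(3) gives $r\in J$.
\end{proof}

We can now count. Let $r$ run over representatives of the $Q_t$-fixed elements of $\FF_p[Q_t]/J$. For large $t$, there are at least $p^{|Q_t|^{1-\eps}}$ of them, by Lemma~\ref{lem:module}. By Lemmas~\ref{lem:invariant} and~\ref{lem:local}, each $\Gamma(c_r)$ belongs to a locally-$L$ pair. By Lemma~\ref{lem:nontrivial}, the twists $c_r$ are pairwise inequivalent. All these graphs have $C'|Q_t|$ vertices, where $C'=|\V(\Lambda_2)||W|^{|\Delta|}|X_{x_0}|$ does not depend on $t$. Lemma~\ref{lem:rigid} now gives
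\[
N_L(C'|Q_t|)\geq\frac{p^{|Q_t|^{1-\eps}}}{CC'|Q_t|}.
\]
Given a large $n$, take the largest $t$ in the progression with $C'|Q_t|\leq n$. By Lemma~\ref{lem:module}(1), we have $|Q_t|=n^{1-o(1)}$. Hence $N_L(n)\geq2^{n^{1-2\eps}}$ for all large $n$. As $\eps$ was arbitrary, Theorem~\ref{theo:main} follows. \qed

\section{Proofs of Theorem~\ref{theo:few} and the corollaries}\label{sec:rest}

The following count is implicit in \cite[Section 3]{enum}.

\begin{lemma}\label{lem:count}
For fixed $d$, at most $2^{O((\log N)^2)}$ connected $d$-valent graphs have a vertex-transitive group of order at most $N$.
\end{lemma}

\begin{proof}
Choose $d$ elements of the group that carry a vertex to its $d$ neighbours. They generate a transitive subgroup. By \cite{Lubotzky}, there are $N^{O(d\log N)}$ groups of order at most $N$ with $d$ generators. In each there are at most $N^{\log_2N}$ choices for the vertex-stabiliser, and then at most $N^d$ for the neighbourhood.
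\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:few}]
Let $L$ be as in the first statement, of degree $d$. Let $(\Gamma,G)$ be a locally-$L$ pair with at most $n$ vertices. By connectivity, $G_v$ is soluble.

Suppose first that some abelian normal subgroup $H$ of $G$ is not semiregular on arcs. We may take $H$ to be elementary abelian. By connectivity, the group induced by $H_v$ on the neighbourhood of $v$ is not semiregular. It is therefore intransitive, and by hypothesis it has exactly two orbits. The $H$-orbits on vertices and edges then form a cycle of some length $l\geq2$, and some $g\in G$ rotates this cycle by one step. A vertex orbit $X$ is an affine space over a prime field. If we identify $Xg$ with $X$ by means of $g$, an edge orbit between $X$ and $Xg$ becomes an affine subspace of $X\times X$. Also, $g^l$ induces an affine map of $X$. These data determine $\Gamma$, and there are $2^{O((\log n)^2)}$ choices for them.

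Suppose now that every abelian normal subgroup of $G$ is semiregular on arcs, and so has order at most $dn$. By Thompson's theorem on critical subgroups \cite[Theorem 5.3.11]{Gorenstein}, the Fitting subgroup $\mathrm{Fit}(G)$ has a characteristic self-centralising subgroup $H$ of class at most $2$. Since $[H,H]$ is semiregular on arcs, an arc-stabiliser in $H$ is abelian, and it has index at most $dn$. By the Chermak--Delgado theorem \cite{CD}, $H$ has a characteristic abelian subgroup of index at most $(dn)^2$. So $|H|\leq(dn)^3$, and
\[
|\mathrm{Fit}(G)|\leq|H||\Aut(H)|\leq2^{O((\log n)^2)}.
\]
The soluble radical of $G$ has order at most $|\mathrm{Fit}(G)|^4$, by the P\'alfy--Wolf theorem \cite{Palfy,Wolf}. Its index is $n^{O(1)}$, because a finite group with a soluble subgroup of index at most $n$ has a soluble normal subgroup of index $n^{O(1)}$ \cite{BGP}. Thus $|G|\leq2^{O((\log n)^2)}$, and Lemma~\ref{lem:count} proves the first statement.

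For the second statement, suppose first that $L$ is soluble. We may assume that it has an abelian normal subgroup $K$ that has at least three orbits and is not semiregular. We show that $L$ then satisfies the hypothesis of Theorem~\ref{theo:main}. If $d\leq7$, the $K$-orbits have size $2$, so the kernel $\hat K$ of the action on them is abelian. If $L$ is nilpotent, the pointwise stabiliser in $K$ of an orbit is a nontrivial normal subgroup of $\hat K$, so it meets the centre of $\hat K$ nontrivially. Hence $K_0=K\cap Z(\hat K)$ is not semiregular. The kernel of the action on the $K_0$-orbits centralises $K_0$, so it is abelian.

Finally, the insoluble transitive groups of degree at most $7$ are $2$-transitive. For these, $|G_v|$ is bounded by results of Trofimov and Weiss (see \cite{restrictive}), and Lemma~\ref{lem:count} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:valency}]
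If $d\geq6$ is composite, let $p$ be its least prime divisor. Then $d/p\geq3$, and Theorem~\ref{theo:main} applies to $C_p\wr C_{d/p}$. For $d=4$, use Theorem~\ref{theo:few}. For prime $d$, the order of $G_v$ is bounded (see \cite{restrictive}), and we use Lemma~\ref{lem:count}.

Now let $d\geq4$, and take the graphs $\Gamma(c_r)$ constructed for $L=C_2\wr C_{d-1}$. Replace each vertex $\xi=(v,f)$ by a clique on the $d-1$ pairs $(\xi,u)$ with $u\sim v$ in $\tL$. Whenever $\xi=(v,f)$ and $\xi'=(u,f')$ are adjacent, join $(\xi,u)$ to $(\xi',v)$. The new graph is connected, $d$-valent and vertex-transitive, and it has $d-1$ times as many vertices. Since $\Gamma(c_r)$ has no triangles, every triangle of the new graph lies in one of the cliques. So the cliques can be recognised, and contracting them recovers $\Gamma(c_r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
We may assume that $\eps<1/2$. By Lemma~\ref{lem:count}, there are at most $2^{O(n^{1-2\eps})}$ graphs with such a group. By Corollary~\ref{cor:valency}, $AT_d(n)\geq2^{n^{1-\eps}}$ for large $n$.
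\end{proof}

Theorems~\ref{theo:main} and~\ref{theo:few} do not cover every transitive group. For instance, we do not know the growth of $N_L(n)$ for $L=\Sym(3)\wr\Sym(3)$ of degree $9$.

\end{document}
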